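# Partition function zeros in the thermodynamic limit: Existence theorems for general lattice models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the limiting distribution of partition function zeros when no expansion, exact solution or circle theorem is available. To every finite-range spin model on $\mathbb Z^d$ with holomorphic weights we attach a plurisubharmonic *complex pressure*. We prove that it gives the limiting distribution of zeros in cubes of side $L$, with any of the usual boundary conditions, once a random field of size $e^{-o(L)}$ is applied at the boundary. For the Gaussian Edwards–Anderson spin glass no perturbation is needed. None is needed either on tori whose sides grow one after another, and there we also cover continuous spins and quantum systems. On unperturbed square tori the zeros of a general model may fail to converge. Finally, we show that latent heats, the local phase diagram and the specific heat exponent can be read off from the zeros, without assumptions on temperature or mixing.

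## 1. Introduction

### 1.1. Motivation

Yang and Lee [23, 15] proposed to describe phase transitions through the distribution of the zeros of the partition function in the thermodynamic limit. Their proposal presupposes that this distribution exists. For real parameters, the thermodynamic limit rests on positivity: a change of boundary condition in a box of side $L$ changes $\log Z$ by $O(L^{d-1})$. For complex parameters the terms of $Z$ may cancel, and no such bound is available.

The limit is known to exist in situations where the zeros can be located by other means. These include ferromagnets in a complex field [15], solvable planar models [10, 7], strips of fixed width [2, 20, 17], and hierarchical lattices [6, 9]. Bleher, Lyubich and Roeder [6] formulated the general question as the convergence of the free energy in $L^1_{\rm loc}$ of the complex parameter space. We know of no earlier existence result for the Fisher zeros of the three-dimensional Ising model, for the activity zeros of hard squares, or for the Fisher zeros of a short-range spin glass. Numerical work indicates that the limit can be complicated even for the planar three-state Potts model [21].

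The most general earlier theory is that of Biskup, Borgs, Chayes, Kleinwaks and Kotecký [4, 5]. For models with a convergent contour expansion, they locate the zeros on cubic tori with exponential precision. They leave open the treatment of other boundary conditions. They also point out that their method does not reach the original aim of the program, which is to obtain the phase structure of an arbitrary system from its zeros.

The present paper treats general models at all temperatures and all complex parameters. In exchange, it describes the distribution of the zeros and not their individual positions.

### 1.2. Basic ideas

A single partition function can be small because of cancellations. The *largest* modulus over all boundary configurations behaves better. It is submultiplicative, so its growth rate $P(z)$ exists for every complex $z$ and bounds the free energy for every boundary condition.

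To attain this bound we use that $Z$ is a multilinear form in the boundary fields, with one coefficient for each boundary configuration. A multilinear form in $n$ independent, continuously distributed variables is rarely smaller than $e^{-Cn}$ times its largest coefficient. Here $n$ is of surface order, so the loss is negligible. The estimate is a relative of Mahler's inequality [16]. Its use resembles Śniady's regularization of the spectra of non-normal matrices by small noise [19].

On a torus we argue differently. The partition function is the trace of a power of a transfer operator *in each of the $d$ directions*. Such a trace is essentially at most the same power of the spectral radius, and it attains this size when the power is large. Thus stretching any one side to infinity cannot decrease a suitably normalized free energy, and the iterated limit is a supremum over all tori. Calkin and Wilf [8] exchanged transfer directions to bound the hard-square entropy, where the matrices are symmetric and nonnegative. Neither property is needed here.

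Near the real axis we use only that complex phases in the Boltzmann weights cannot increase $|Z|$. The maximum principle then determines the zeros near a first-order transition. Potential theory was applied to strips in [20], and to polynomials with positive coefficients in [3].

### 1.3. Discussion of assumptions and results

Assumptions A and B describe a finite-range model with finitely many spin values and a boundary condition. They lead to the complex pressure (Theorem 2.1) and to our main result, the convergence of zeros in cubes (Theorem 2.2). In a spin glass the disorder itself supplies the required randomness (Theorem 2.4).

Assumption C allows general spin spaces and quantum systems. It gives convergence on long tori with no randomness at all (Theorem 2.5).

Assumption D concerns a neighborhood of the real parameters. It yields the relation between zeros and phase structure (Theorem 2.6), which extends the density formula of [4, Proposition 2.4] to arbitrary real first-order transitions. Such relations have long been used heuristically [11, 14].

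We do **not** prove convergence in unperturbed cubes for the Ising model. Proposition 2.7 shows that this statement is false for general models, so a proof would need input specific to the model.

## 2. Main results

Throughout, $d\ge2$, $Q=\{0,1\}^d$, and $\mathscr O\subset\mathbb C^k$ is a connected open set of parameters. We write psh for plurisubharmonic, and "a.e." refers to Lebesgue measure on $\mathscr O$.

We normalize $dd^c$ so that $dd^c\log|f|$ is the zero divisor of a holomorphic function $f$. For $k=1$ we have $dd^c=\frac1{2\pi}\Delta$, and the divisor is the counting measure of the zeros. If $Z$ is a partition function in volume $N$ and $N^{-1}\log|Z|\to u$ in $L^1_{\rm loc}(\mathscr O)$, then the divisors divided by $N$ converge weakly to $dd^cu$. We then say that *the zeros converge to $dd^cu$*.

### 2.1. Complex pressure

**Assumption A.** The spin space $S$ has $q<\infty$ elements, and the weights $w_z\colon S^Q\to\mathbb C$ satisfy:

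1. Each $w_z(\sigma)$ is holomorphic in $z\in\mathscr O$.
2. For some $z_*\in\mathscr O$, the weight $w_{z_*}$ is nonnegative, and it is positive on some constant configuration.

Any translation-invariant finite-range interaction takes this form after sites are grouped into blocks.

Let $\Lambda_L=\{0,\dots,L\}^d$, and let $\partial\Lambda_L$ consist of the sites with some coordinate equal to $0$ or $L$. For $\tau\in S^{\partial\Lambda_L}$ put
$$
Z_L^\tau(z)=\sum_{\sigma\in S^{\Lambda_L}:\ \sigma=\tau\text{ on }\partial\Lambda_L}\ \ \prod_{x:\ x+Q\subset\Lambda_L}w_z(\sigma_{x+Q}),
\qquad
M_L(z)=\max_\tau|Z_L^\tau(z)|.
$$

**Theorem 2.1.** *Under Assumption A, the limit*
$$
P(z)=\lim_{L\to\infty}L^{-d}\log M_L(z)\in[-\infty,\infty)
$$
*exists for every $z\in\mathscr O$. The function $P$ is psh and not identically $-\infty$.*

We call $P$ the complex pressure. Where the weights are positive, it is the ordinary pressure.

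### 2.2. Zeros in cubes

A boundary condition is a family of weights $b_L(z,\tau)$. Its partition function is $Z_L^b=\sum_\tau b_L(\cdot,\tau)Z_L^\tau$.

**Assumption B.** The functions $b_L(\cdot,\tau)$ are holomorphic in $\mathscr O$, and:

1. $|b_L(z,\tau)|\le e^{C(z)L^{d-1}}$ for a locally bounded function $C$.
2. For a.e. $z$ there is $C'(z)<\infty$ such that $|b_L(z,\tau)|\ge e^{-C'(z)L^{d-1}}$ for all $L$ and $\tau$.

Periodic, free and fixed boundary conditions satisfy Assumption B if no weight vanishes identically. For the torus of side $L+1$, for example, $b_L$ is the product of the weights of the unit cubes that wrap around.

Let $\xi_{x,s}$, for $x\in\mathbb Z^d$ and $s\in S$, be independent and uniform on $[0,1]$. Given $\epsilon_L\in(0,1]$, we apply a real random field of strength $\epsilon_L$ at the boundary:
$$
\widehat Z_L(z)=\sum_\tau b_L(z,\tau)\,Z_L^\tau(z)\prod_{x\in\partial\Lambda_L}\bigl(1+\epsilon_L\xi_{x,\tau_x}\bigr).
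\tag{2.1}
$$

**Theorem 2.2.** *Suppose that Assumptions A and B hold and that $\log(1/\epsilon_L)=o(L)$. Then, almost surely,*
$$
L^{-d}\log|\widehat Z_L|\longrightarrow P\qquad\text{a.e. and in }L^1_{\rm loc}(\mathscr O).
$$
*In particular, the zeros converge to $dd^cP$. This limit is not random, and it depends neither on the boundary condition nor on $(\epsilon_L)$.*

For example, one may take $\epsilon_L=e^{-\sqrt L}$. The theorem applies to the Fisher zeros of the Ising and Potts models in every dimension and every real field. It also applies to their zeros in temperature and field jointly. Without the perturbation we have the following.

**Corollary 2.3.** *Under Assumptions A and B, every $L^1_{\rm loc}$ limit point of $L^{-d}\log|Z_L^b|$ is at most $P$. Let $U\subset\mathscr O$ be a connected open set on which $P$ is pluriharmonic. Suppose that at some $z_0\in U$ we have $w_{z_0}\ge0$ and $b_L(z_0,\cdot)\ge e^{-CL^{d-1}}$. Then $L^{-d}\log|Z_L^b|\to P$ in $L^1_{\rm loc}(U)$.*

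Next we consider a disordered model. Attach independent Gaussian couplings $J_e$, with a common mean and a common positive variance, to the edges of $\mathbb Z^d$. For a finite graph $G$ put
$$
Z_G(\beta)=\sum_{\sigma\in\{\pm1\}^{V(G)}}\ \prod_{e=xy\in E(G)}e^{\beta J_e\sigma_x\sigma_y}.
$$
Let $G_L$ be the cube or the torus with vertex set $\{0,\dots,L-1\}^d$. On the torus, the edge from $x$ in the $i$-th positive direction carries the coupling of the corresponding edge of $\mathbb Z^d$.

**Theorem 2.4.** *There is a non-random subharmonic function $P^{\rm EA}$ on $\mathbb C$ such that, almost surely, $L^{-d}\log|Z_{G_L}|\to P^{\rm EA}$ in $L^1_{\rm loc}(\mathbb C)$. The limit is the same for cubes and tori. Thus the Fisher zeros of the Edwards–Anderson model converge in every dimension.*

### 2.3. Zeros on tori

We now remove all randomness and allow general spins. For $\mathbf L=(L_1,\dots,L_d)$ with all $L_i\ge3$, let $\mathbb T_{\mathbf L}$ be the torus with these sides and let $|\mathbf L|=\prod_iL_i$. Given a probability space $(S,\nu)$, put
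$$
Z_{\mathbf L}(z)=\int\prod_{x\in\mathbb T_{\mathbf L}}w_z(\sigma_{x+Q})\prod_{x\in\mathbb T_{\mathbf L}}\nu(d\sigma_x),
\qquad
F_{\mathbf L}=|\mathbf L|^{-1}\log|Z_{\mathbf L}|.
$$

**Assumption C.** The weights $w_z(\sigma)$ are measurable in $\sigma\in S^Q$ and holomorphic in $z$. In addition:

1. For every compact $\mathscr K\subset\mathscr O$ there are $g\colon S\to[0,\infty)$ and $K\in\mathbb R$ with $\int g^{2^d}d\nu\le e^K$ and $|w_z(\sigma)|\le\prod_{y\in Q}g(\sigma_y)$ for all $z\in\mathscr K$.
2. No $Z_{\mathbf L}$ vanishes identically.

This covers Assumption A, the $O(N)$ and $\phi^4$ models, and lattice gauge theories with compact gauge group. In Sect. 4.3 we show that it also covers $\operatorname{Tr}e^{-\beta H}$ for finite-range quantum spin systems, as well as the Loschmidt amplitudes [12] of translation-invariant product states. The transfer operators mentioned below are defined in Sect. 4.1.

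**Theorem 2.5.** *Under Assumption C there are a psh function $P^{\rm per}\not\equiv-\infty$ and an infinite set $\mathbb L\subset\mathbb N$ with the following properties.*

1. *For every ordering of the coordinate axes,*
$$
\lim_{L_1\to\infty}\cdots\lim_{L_d\to\infty}F_{\mathbf L}=P^{\rm per}.
$$
*Each limit is taken along $\mathbb L$ and exists a.e. and in $L^1_{\rm loc}(\mathscr O)$.*

2. *With $\mathscr K$ and $K$ as in Assumption C, for a.e. $z\in\mathscr K$,*
$$
P^{\rm per}(z)=K+\sup_{\mathbf L}\frac{\log|Z_{\mathbf L}(z)|-K|\mathbf L|}{\prod_i(L_i-2)},
\tag{2.2}
$$
*where the supremum runs over all tori. In particular, every limit point of $F_{\mathbf L}$ as $\min_iL_i\to\infty$ is at most $P^{\rm per}$.*

3. *Suppose that all transfer operators have real spectrum for $z$ in a non-empty open subset of $\mathscr O\cap\mathbb R^k$. Then $\mathbb L$ may be taken to be the even integers. If these spectra are nonnegative, $\mathbb L$ may be taken to be all integers.*

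By Sect. 4.3, all side lengths are allowed for the ferromagnetic Ising, Potts, $O(N)$ and $\phi^4$ models. Even side lengths are allowed for their antiferromagnetic versions and for the hard-core gas.

For $d=2$, the inner limit is the distribution of zeros on an infinite strip, which is the object studied through the Beraha–Kahane–Weiss theorem [2, 17]. Theorem 2.5 shows that, with periodic boundary conditions, these distributions converge as the strip widens.

### 2.4. Phase structure

Let $Z_n$ be holomorphic in a ball $B\subset\mathbb C^k$ with center $x_0\in\mathbb R^k$. Let $N_n$ be the corresponding volumes and put $F_n=N_n^{-1}\log|Z_n|$.

**Assumption D.** There are a constant $C$ and a function $p$ on $B\cap\mathbb R^k$ such that:

1. $Z_n(x)>0$ and $F_n(x+iy)\le F_n(x)+C|y|^2$ whenever $x,y\in\mathbb R^k$ and $x+iy\in B$.
2. $\delta_n=\sup_{B\cap\mathbb R^k}|F_n-p|$ tends to zero.

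Consider a finite spin model with $w_z=e^{-\Phi_z}$, where $\Phi_z$ is holomorphic and is real for real $z$. Then $\operatorname{Re}\Phi_{x+iy}=\Phi_x+O(|y|^2)$, which gives condition 1. Condition 2 holds with $\delta_n=O(1/L)$, where $L$ is the shortest side. This is so for periodic, free and fixed boundary conditions, with or without the perturbation in (2.1).

We will see that $p+C|x|^2$ is convex. Hence there is a compact convex set $\mathscr V\subset\mathbb R^k$ such that
$$
h(\xi):=\lim_{r\downarrow0}\frac{p(x_0+r\xi)-p(x_0)}r=\max_{v\in\mathscr V}v\cdot\xi .
$$
In the example above, $\mathscr V$ is the set of mean values of $-\nabla\Phi$ in the translation-invariant Gibbs states at $x_0$. It is a polytope if $k=1$, or if there are finitely many pure phases.

For $k=1$, let $D_r$ be the disc of radius $r$ about $x_0$, and put
$$
\mathcal J=p'(x_0+)-p'(x_0-),\qquad \Theta(r)=p(x_0+r)+p(x_0-r)-2p(x_0).
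$$

**Theorem 2.6.** *Suppose that Assumption D holds.*

1. *Let $\mathscr V$ be a polytope, and let $r_n\to0$ with $\delta_n/r_n\to0$. Then*
$$
r_n^{-1}\bigl[F_n(x_0+r_n\zeta)-p(x_0)\bigr]\longrightarrow h(\operatorname{Re}\zeta)\quad\text{in }L^1_{\rm loc}(\mathbb C^k).
$$
*For $k=1$, the zeros in the variable $\zeta$, each with mass $1/(r_nN_n)$, converge to $\mathcal J/2\pi$ times length on the imaginary axis.*

2. *Let $k=1$, let $u$ be any $L^1_{\rm loc}$ limit point of $(F_n)$, and let $\mu=dd^cu$. Then*
$$
\lim_{r\downarrow0}\frac{\mu(D_r)}{2r}=\frac{\mathcal J}{2\pi}.
$$

3. *In the same setting, let $1\le\gamma<2$. As $r\downarrow0$, we have $\Theta(r)\asymp r^\gamma$ if and only if $\mu(D_r)\asymp r^\gamma$.*

Thus a transition is of first order exactly when the zeros have positive linear density at it. For several parameters, the rescaled zeros concentrate on the walls of the normal fan of $\mathscr V$, which is the phase diagram to first order. Part 3 identifies the exponent $2-\alpha$, for $0<\alpha\le1$, with the local dimension of $\mu$. Parts 2 and 3 apply in particular to $dd^cP$ and $dd^cP^{\rm per}$.

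### 2.5. Discussion

The perturbation in Theorem 2.2 and the successive limits in Theorem 2.5 cannot be dropped.

**Proposition 2.7.** *There are two finite spin models on $\mathbb Z^2$, with weights affine in $z\in\mathbb C$ and strictly positive for $z\ge0$, and a constant $\kappa>0$, such that the following holds. Below, $Z_{L,M}$ is the sum over spin configurations on the $L\times M$ torus.*

1. *In the first model, $Z_{L,M}(z)=(z+\kappa)^{LM}+1+(-1)^{LM}$. Hence the zeros on square tori do not converge.*
2. *In the second model, $Z_{L,L}(z)=(z+\kappa)^{L^2}$ and $Z_{L,L+1}(z)=(z+\kappa)^{L(L+1)}+2^{2L+1}$. Hence the zeros on square tori converge to a point mass, and those on $L\times(L+1)$ tori converge to a circle.*

In the second model the square tori miss $P^{\rm per}$ along every sequence of side lengths.

Two questions remain open. The first is whether unperturbed cubes have the limit $dd^cP$ in standard models such as the Ising model. The second is whether the inequality $P^{\rm per}\le P$, valid for sums over finite spins, is an equality in those models. We also have no rates of convergence. Where the assumptions of [4] hold, the results there are much more precise than ours.

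## 3. Zeros in cubes

### 3.1. Auxiliary claims

We use the following standard facts [13, Theorems 3.2.12–3.2.13]. Let $(u_n)$ be psh and locally uniformly bounded above on a connected open set.

- **(H1)** Either $u_n\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a psh function.
- **(H2)** If $u_n\to u$ in $L^1_{\rm loc}$ with $u$ psh, then $\limsup u_n\le u$ at every point.

Applying (H1) to subsequences gives a third fact.

- **(H3)** If $u_n$ converges a.e., and the limit is not $-\infty$ a.e., then the limit agrees a.e. with a psh function and the convergence holds in $L^1_{\rm loc}$.

By the mean value inequality, an a.e. upper bound on a psh function by a psh or continuous function holds everywhere.

The next two lemmas are proved in Sect. 6. For a finite set $S$, call a random vector $Y\in\mathbb C^S$ *$K$-regular* if
$$
\mathbb E\,\Bigl|\sum_sa_sY(s)\Bigr|^{-1/2}\le K\bigl(\max_s|a_s|\bigr)^{-1/2}\qquad\text{for all }a\in\mathbb C^S\setminus\{0\}.
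$$

**Lemma 3.1.** *Let $Y_1,\dots,Y_n$ be independent and $K$-regular. Let $f=\sum_{\tau\in S^n}c_\tau\prod_iY_i(\tau_i)$, where not all $c_\tau$ vanish. Then*
$$
\mathbb E|f|^{-1/2}\le K^n\bigl(\max_\tau|c_\tau|\bigr)^{-1/2}.
$$

**Lemma 3.2.** *(1) If the $\xi_s$ are independent and uniform on $[0,1]$, then $(1+\epsilon\xi_s)_{s\in S}$ is $3\epsilon^{-1/2}$-regular.*

*(2) If $J$ is a non-degenerate Gaussian variable and $\beta\in\mathbb C\setminus\{0\}$, then $(e^{\beta J},e^{-\beta J})$ is $K$-regular for some $K\in[1,\infty)$.*

### 3.2. Proofs of Theorems 2.1 and 2.2

*Proof of Theorem 2.1.* Let $W(z)=\max\{1,\max_\sigma|w_z(\sigma)|\}$. Fix $\ell$, let $L\ge\ell$, and put $j=\lfloor L/\ell\rfloor$. Consider the $j^d$ boxes $\ell m+\Lambda_\ell$ with $m\in\{0,\dots,j-1\}^d$.

Fix all spins outside the interiors of these boxes. The sum over the remaining spins factorizes into $j^d$ partition functions of the form $Z_\ell^\tau$. There are also $L^d-(j\ell)^d$ unit cubes which lie in none of the boxes, and these contain only fixed spins. Summing over the fixed spins gives
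$$
M_L\le q^{(L+1)^d-j^d(\ell-1)^d}\;W^{L^d-(j\ell)^d}\;M_\ell^{\,j^d}.
$$
Since $1-(1-1/\ell)^d\le d/\ell$, it follows that
$$
\limsup_{L\to\infty}L^{-d}\log M_L\le P_\ell:=\ell^{-d}\log M_\ell+\frac d\ell\log q .
$$
Taking the lower limit in $\ell$ shows that $P$ exists and that $P=\lim_\ell P_\ell=\inf_\ell P_\ell$.

Each $P_\ell$ is psh, and the $P_\ell$ are locally uniformly bounded above. As their infimum, $P$ is upper semicontinuous. As their limit, it satisfies the mean value inequality on complex lines, by Fatou's lemma. Finally, Assumption A2 gives $P(z_*)>-\infty$. ∎

*Proof of Theorem 2.2.* Let $n_L=|\partial\Lambda_L|=O(L^{d-1})$. For all values of the $\xi_{x,s}$,
$$
|\widehat Z_L(z)|\le(2q)^{n_L}e^{C(z)L^{d-1}}M_L(z).
\tag{3.1}
$$
Thus $L^{-d}\log|\widehat Z_L|$ is locally uniformly bounded above, and its upper limit is at most $P$.

Now fix $z$ such that $P(z)>-\infty$ and Assumption B2 holds. This excludes only a null set. By (2.1), $\widehat Z_L(z)$ is a multilinear form in the $n_L$ independent vectors $(1+\epsilon_L\xi_{x,s})_{s\in S}$. Its coefficients are $c_\tau=b_L(z,\tau)Z_L^\tau(z)$, so
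$$
\max_\tau|c_\tau|\ge e^{-C'(z)L^{d-1}}M_L(z),
$$
which is positive for large $L$. Lemmas 3.1 and 3.2(1) and Markov's inequality give, for every $\delta>0$,
$$
\mathbb P\Bigl(|\widehat Z_L(z)|\le e^{-\delta L^d}\max_\tau|c_\tau|\Bigr)\le e^{-\delta L^d/2}\bigl(3\epsilon_L^{-1/2}\bigr)^{n_L}.
$$
The last factor is $e^{o(L^d)}$, so these probabilities are summable in $L$. By the Borel–Cantelli lemma, $L^{-d}\log|\widehat Z_L(z)|\to P(z)$ almost surely.

By Fubini's theorem, almost surely this holds for a.e. $z$. Fact (H3) completes the proof. ∎

*Proof of Corollary 2.3.* The bound (3.1) also holds for $Z_L^b$, which gives the first claim. At $z_0$ all terms are nonnegative, so $L^{-d}\log Z_L^b(z_0)\to P(z_0)$, and this value is finite. By (H1), every subsequence has a further subsequence with a psh limit $u\le P$. By (H2), $u(z_0)=P(z_0)$. Thus the psh function $u-P$ on $U$ attains its maximum $0$, and so it vanishes on $U$. ∎

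### 3.3. Proof of Theorem 2.4

Fix $\beta\ne0$. Constants $C$ may depend on $\beta$, on $d$ and on the law of the couplings. For a set $F$ of edges of $G$, write
$$
Z_G=\sum_{\eta\in\{\pm1\}^F}c_\eta\prod_{e\in F}e^{\beta J_e\eta_e}.
$$
Here $c_\eta$ is the partition function of $G-F$, restricted to configurations with $\sigma_x\sigma_y=\eta_e$ for all $e=xy\in F$. Let $m(G,F)=\max_\eta|c_\eta|$.

Taking $F=E(G)$ in Lemmas 3.1 and 3.2(2) shows that $Z_G\neq0$ almost surely and that $\log|Z_G|$ is integrable. For general $F$, conditioning on the couplings outside $F$ gives
$$
\mathbb E\bigl(m(G,F)/|Z_G|\bigr)^{1/2}\le K^{|F|}.
\tag{3.2}
$$

Let $B$ be a cube with $\ell^d$ vertices, $\ell\ge2$, and put $a_\ell=\ell^{-d}\,\mathbb E\log|Z_B|$. Let $M_B$ be the largest modulus of the partition function of $B$ with all spins on the inner boundary $\partial B$ fixed. Let $F'$ be the set of edges with both ends in $\partial B$.

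These edges connect $\partial B$. So the products of spins along them determine the boundary spins up to a global flip, and this flip does not change the weights. Therefore
$$
M_B\le m(B,F')\exp\Bigl(|\beta|\sum_{e\in F'}|J_e|\Bigr).
$$
By (3.2) and Jensen's inequality,
$$
\mathbb E\log M_B\le\ell^da_\ell+C\ell^{d-1}.
\tag{3.3}
$$
Since $|Z_B|\le2^{|\partial B|}M_B$, the variable $\log M_B$ is integrable.

Now let $L\ge\ell^2$ and $j=\lfloor L/\ell\rfloor$. Tile $\{0,\dots,j\ell-1\}^d$ by translates $B_1,\dots,B_{j^d}$ of $B$. Let $F$ be the set of edges of $G_L$ that belong to no $B_i$. Then $|F|\le CL^d/\ell$.

For a lower bound, note that
$$
\prod_i|Z_{B_i}|\le|Z_{G_L-F}|=\Bigl|\sum_\eta c_\eta\Bigr|\le2^{|F|}m(G_L,F).
$$
By (3.2), the event $m(G_L,F)>L^4K^{2|F|}|Z_{G_L}|$ has probability at most $L^{-2}$. Hence, almost surely for all large $L$,
$$
|Z_{G_L}|\ge e^{-CL^d/\ell}\prod_i|Z_{B_i}|.
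$$

For an upper bound, fix the spins on all $\partial B_i$ and those outside the boxes. This fixes both ends of every edge of $F$, so
$$
|Z_{G_L}|\le 2^{CL^d/\ell}\exp\Bigl(|\beta|\sum_{e\in F}|J_e|\Bigr)\prod_iM_{B_i}.
$$
By the Chernoff bound, almost surely $\sum_{e\in F}|J_e|\le CL^d/\ell$ for all large $L$.

The strong law of large numbers and (3.3) now show that, almost surely, all limit points of $L^{-d}\log|Z_{G_L}(\beta)|$ lie within $C/\ell$ of $a_\ell$. Since $\ell$ is arbitrary, $a_\ell$ has a finite limit, and $L^{-d}\log|Z_{G_L}(\beta)|$ converges to it almost surely.

Finally, $L^{-d}\log|Z_{G_L}(\beta)|\le\log2+|\beta|L^{-d}\sum_e|J_e|$, which is almost surely bounded locally uniformly in $\beta$. Fubini's theorem and (H3) finish the proof. ∎

## 4. Zeros on tori

### 4.1. Transfer operators

Fix a direction $i$ and the sides $L_j$ with $j\neq i$. Let $V$ be the corresponding $(d-1)$-dimensional torus. The transfer operator $T(z)$ acts on $L^2(\nu^V)$. Its kernel $T(\sigma,\sigma')$ is the product of the weights of the $|V|$ unit cubes between two consecutive layers with spins $\sigma$ and $\sigma'$.

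Each site of either layer lies in $2^{d-1}$ of these cubes. By Assumption C, $T(z)$ is therefore holomorphic with values in the Hilbert–Schmidt operators, and $\|T(z)\|_2\le e^{K|V|}$ on $\mathscr K$.

Let $\lambda_1,\lambda_2,\dots$ be its non-zero eigenvalues, listed with algebraic multiplicity, and let $\rho$ be its spectral radius. Lidskii's theorem and the Schur–Weyl inequality [18, Chapters 1 and 3] give
$$
Z_{\mathbf L}=\operatorname{Tr}T^{L_i}=\sum_n\lambda_n^{L_i},
\qquad
\sum_n|\lambda_n|^2\le e^{2K|V|}.
\tag{4.1}
$$

Cancellations among eigenvalues of equal modulus are controlled by the following lemma, which is proved in Sect. 6.

**Lemma 4.1.** *Let $T$ be a holomorphic family of Hilbert–Schmidt operators on $\mathscr O$. There is a countable set $\Omega$ of complex numbers of modulus one such that:*

1. *For a.e. $z$, any two non-zero eigenvalues of $T(z)$ of equal modulus have their ratio in $\Omega$.*
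2. *For every $\omega\in\Omega$, each non-empty open subset of $\mathscr O\cap\mathbb R^k$ contains a point at which $T$ has two non-zero eigenvalues with ratio $\omega$.*

### 4.2. Proof of Theorem 2.5

There are countably many transfer operators. Let $\Omega$ be the union of their sets from Lemma 4.1, and discard the union of the exceptional null sets.

By Dirichlet's approximation theorem and a diagonal argument, there is an infinite $\mathbb L\subset\mathbb N$ along which $\omega^L\to1$ for every $\omega\in\Omega$. If the spectra are real on an open subset of $\mathscr O\cap\mathbb R^k$, then Lemma 4.1(2) gives $\Omega\subset\{\pm1\}$. If they are nonnegative there, then $\Omega\subset\{1\}$. This proves part 3.

Fix a non-exceptional $z\in\mathscr K$ and define
$$
G(\mathbf L)=\frac{\log|Z_{\mathbf L}(z)|-K|\mathbf L|}{\prod_j(L_j-2)}\in[-\infty,0].
$$
We claim that for each $i$, with the other sides fixed,
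$$
\lim_{L_i\to\infty,\ L_i\in\mathbb L}G(\mathbf L)=\sup_{L_i\ge3}G(\mathbf L).
\tag{4.2}
$$

If $\rho=0$, both sides are $-\infty$. Otherwise (4.1) gives $|Z_{\mathbf L}|\le\rho^{L_i-2}e^{2K|V|}$. Since $|\mathbf L|=L_i|V|$, this says that
$$
G(\mathbf L)\le\frac{\log\rho-K|V|}{\prod_{j\ne i}(L_j-2)}\qquad\text{for every }L_i\ge3.
\tag{4.3}
$$
On the other hand, the eigenvalues of modulus $\rho$ have the form $\lambda\omega_1,\dots,\lambda\omega_m$, with $m\ge1$ and all $\omega_n\in\Omega$. The other eigenvalues have modulus at most some $\rho'<\rho$. By (4.1), they contribute at most $(\rho')^{L_i-2}e^{2K|V|}$ to the trace. Therefore
$$
Z_{\mathbf L}=\lambda^{L_i}\bigl(m+o(1)\bigr)\qquad\text{along }\mathbb L,
$$
and $G(\mathbf L)$ tends to the right-hand side of (4.3). This proves (4.2).

Property (4.2) passes from $G$ to $\sup_{L_i}G$, regarded as a function of the remaining sides. Indeed, as $L_j\to\infty$ along $\mathbb L$,
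$$
\liminf_{L_j}\ \sup_{L_i}G\ \ge\ \sup_{L_i}\ \lim_{L_j}G\ =\ \sup_{L_i,L_j}G,
$$
and the matching upper bound is trivial. By induction, the successive limits of $G$ exist in any order. Each of them equals the supremum over the sides that have been sent to infinity.

Since
$$
F_{\mathbf L}=K+G(\mathbf L)\prod_j\Bigl(1-\frac2{L_j}\Bigr),
\tag{4.4}
$$
the successive limits of $F_{\mathbf L}(z)$ exist as well, and the last one is given by (2.2). As $\mathscr K$ is arbitrary, this holds for a.e. $z\in\mathscr O$.

At each stage the functions are bounded above by $K$ on $\mathscr K$. They are finite a.e., by Assumption C2 and their representation as suprema. Applying (H3) at each stage shows that the limits are psh, after a change on a null set, and that they hold in $L^1_{\rm loc}$. The last claim of part 2 follows from (4.4) and (2.2). ∎

### 4.3. Examples

*Nearest-neighbor models.* Let $w_z(\sigma)=v_z(\sigma_0)\prod_ik_z(\sigma_0,\sigma_{e_i})$. Suppose that, on an open set of real parameters, $v_z\ge0$ and the kernel $k_z\ge0$ is symmetric.

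Then $T=D\,k^{\otimes V}$, where $D\ge0$ multiplies by the weights inside a layer. The powers of $T$ have the same traces as those of the self-adjoint operator $D^{1/2}k^{\otimes V}D^{1/2}$. The two operators therefore have the same non-zero eigenvalues, and these are real. They are positive if $k$ is a positive semidefinite kernel. This is the case for $e^{\beta s\cdot t}$ and $e^{\beta\delta_{s,t}}$ when $\beta\ge0$.

*Quantum spin systems.* Let $H_z$ be the sum of the translates of an operator $h_z$ that acts on the sites of $Q$ and is holomorphic in $z$. The inverse temperature, or the imaginary unit times the time, is absorbed into $h_z$. Expand
$$
-h_z=\sum_{a\in A}c_a(z)\bigotimes_{y\in Q}O_{a,y}
$$
in a fixed finite product basis with $\|O_{a,y}\|\le1$.

We use the usual Poisson representation [1]. Let $\sigma_x$ be independent Poisson processes of unit intensity on $[0,1]\times A$. A point $(t,a)\in\sigma_x$ stands for the $a$-th term of the expansion, acting on $x+Q$ at time $t$. By the exponential series, $e^{-H_z}$ equals $e^{|A||\mathbf L|}$ times the expectation of the time-ordered product of all these terms.

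The trace of this product factorizes over the sites. The factor at $y$ depends only on the $\sigma_x$ with $x\in y-Q$, which is a translate of $Q$. We include in it the scalar $e^{|A|}\prod_{(t,a)\in\sigma_y}c_a(z)$. This gives a weight $w_z$ that satisfies Assumption C1 with $g(\sigma)=C^{1+|\sigma|}$.

Replacing the single-site trace by $\langle\psi|\cdot|\psi\rangle$ gives the amplitude of $e^{-H_z}$ in the product state built from $\psi$. In both cases Assumption C2 holds if $H_z=0$ at some point of $\mathscr O$.

## 5. Phase structure and counterexamples

### 5.1. Proof of Theorem 2.6

Near a real point $x$, the function $F_n$ is pluriharmonic. By Assumption D1, for every $v\in\mathbb R^k$,
$$
\partial_t^2F_n(x+tv)\big|_{t=0}=-\partial_t^2F_n(x+itv)\big|_{t=0}\ge-2C|v|^2 .
$$
So $F_n+C|x|^2$ is convex on $B\cap\mathbb R^k$, and so is $p+C|x|^2$. In particular, the limit defining $h$ exists locally uniformly.

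*Part 1.* Let $u_n(\zeta)$ denote the rescaled function. For real $\xi$ and $\eta$,
$$
u_n(\xi+i\eta)\le\frac{p(x_0+r_n\xi)-p(x_0)}{r_n}+\frac{\delta_n}{r_n}+Cr_n|\eta|^2,
\qquad
u_n(\xi)\to h(\xi).
$$
By (H1) and (H2), every subsequence has a further subsequence with a psh limit $u_\infty$. This limit satisfies $u_\infty(\zeta)\le h(\operatorname{Re}\zeta)$, with equality on $\mathbb R^k$.

For a vertex $v$ of $\mathscr V$, let $\mathscr C_v$ be the open convex cone of those $\xi$ for which $v$ is the unique maximizer in the definition of $h$. On the connected set $\mathscr C_v+i\mathbb R^k$, the function $u_\infty(\zeta)-v\cdot\operatorname{Re}\zeta$ is psh and non-positive. It vanishes at the real points, so it vanishes identically. These sets cover $\mathbb C^k$ up to a null set, and hence $u_\infty=h(\operatorname{Re}\,\cdot)$.

For $k=1$, the measure $dd^ch(\operatorname{Re}\,\cdot)$ is $\mathcal J/2\pi$ times length on the imaginary axis.

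*Part 2.* By Assumption D and (H2),
$$
u(x+iy)\le p(x)+Cy^2,\qquad u(x)=p(x).
\tag{5.1}
$$
The argument for part 1 therefore applies to $r^{-1}[u(x_0+r\zeta)-p(x_0)]$ as $r\downarrow0$. The associated measures give the unit disc the mass $\mu(D_r)/r$. The limit measure gives it the mass $\mathcal J/\pi$ and does not charge its boundary.

*Part 3.* Convexity gives $\Theta(t)\le\Theta(r)+2Cr^2$ for $0\le t\le r$. By Jensen's formula and (5.1),
$$
\mu(D_{r/e})\le\int_0^r\frac{\mu(D_t)}t\,dt=\frac1{2\pi}\int_0^{2\pi}u(x_0+re^{i\theta})\,d\theta-p(x_0)\le\tfrac12\Theta(r)+2Cr^2 .
\tag{5.2}
$$
For the other direction, restrict $\mu$ to a small fixed disc about $x_0$. On that disc, $u$ is the logarithmic potential of $\mu$ plus a harmonic function. Thus
$$
\Theta(r)=\int\log\Bigl|1-\frac{r^2}{(z-x_0)^2}\Bigr|\,\mu(dz)+O(r^2)
\le\int_0^\infty\frac{2r^2\mu(D_t)}{t(t^2+r^2)}\,dt+O(r^2).
\tag{5.3}
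$$

If $\mu(D_r)\asymp r^\gamma$, then (5.2) and (5.3) give $\Theta(r)\asymp r^\gamma$.

Conversely, suppose that $\Theta(r)\asymp r^\gamma$. Then (5.2) gives $\mu(D_t)=O(t^\gamma)$. Split the last integral in (5.3) at $r/A$ and at $Ar$, where $A>1$. This yields
$$
\Theta(r)\le C_1\bigl(A^{-\gamma}+A^{\gamma-2}\bigr)r^\gamma+4\mu(D_{Ar})\log A+O(r^2),
$$
with $C_1$ independent of $A$. For a sufficiently large fixed $A$, this forces $\mu(D_{Ar})\ge c\,r^\gamma$ for all small $r$, with $c>0$. ∎

### 5.2. Proof of Proposition 2.7

We first work with vertex models on $\mathbb Z^2$. The edges carry labels, and a vertex has a weight that depends on its four labels. Such a model is a spin model of our type: the spin at $x$ is the pair of labels on the edges from $x$ to $x+e_1$ and to $x+e_2$.

Let $A$ be any real vertex weight with labels $1,\dots,n-1$, and let $Z^A_{L,M}$ be its torus partition function. Add a label $0$, let $f_0,\dots,f_{n-1}$ be the standard basis of $\mathbb R^n$, and consider the tensor
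$$
(z+\kappa)\,f_0^{\otimes4}+A.
$$
Since the torus is connected, its partition function is $(z+\kappa)^{LM}+Z^A_{L,M}$.

Now apply to each of the four indices an orthogonal matrix that maps $f_0$ to $n^{-1/2}(1,\dots,1)$. This does not change the partition function, because the two matrices on each edge cancel (cf. [22]). The new weights equal $(z+\kappa)/n^2$ plus real constants independent of $\kappa$. For large $\kappa$ they are positive for all $z\ge0$. It remains to choose $A$.

For part 1, take $A=f_1^{\otimes4}-f_2^{\otimes4}$. Then $Z^A_{L,M}=1+(-1)^{LM}$.

For part 2, each vertical edge carries two bits $(a,c)$ and each horizontal edge carries two bits $(b,c)$. The weight of a vertex is zero unless the following rules hold:

- The bit $a$ passes from bottom to top, and the bit $b$ passes from left to right.
- The bit $c$ on the left edge equals that on the top edge.
- The bit $c$ on the bottom edge equals that on the right edge.

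If they hold, the weight is $(-1)^{ab+(a+b)c}$, where $c$ is the bit on the left edge.

Let $g=\gcd(L,M)$. An allowed configuration consists of one bit $a$ for each of the $L$ columns, one bit $b$ for each of the $M$ rows, and one bit $c$ for each of the $g$ closed diagonals. Each diagonal meets each column $M/g$ times and each row $L/g$ times. The total weight therefore depends only on the parities $\bar a,\bar b,\bar c$ of the three families, and
$$
Z^A_{L,M}=2^{L+M+g-3}\sum_{\bar a,\bar b,\bar c\in\{0,1\}}(-1)^{\bar a\bar b+(M/g)\bar a\bar c+(L/g)\bar b\bar c}.
$$
For $M=L$, the last sum has four terms $+1$ and four terms $-1$, so it vanishes. For $M=L+1$, we have $g=1$ and exactly one of $L$ and $M$ is even. The sum then equals $4$, so $Z^A_{L,L+1}=2^{2L+1}$. ∎

## 6. Technical lemmas

*Proof of Lemma 3.1.* Let $\tau^*$ maximize $|c_\tau|$. Write $f=\sum_sY_1(s)f_s$, where each $f_s$ is a multilinear form in $Y_2,\dots,Y_n$. Conditioning on these vectors gives
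$$
\mathbb E|f|^{-1/2}\le K\,\mathbb E|f_{\tau_1^*}|^{-1/2}.
$$
The form $f_{\tau_1^*}$ has $c_{\tau^*}$ among its coefficients, so the claim follows by induction on $n$. ∎

*Proof of Lemma 3.2.* (1) Let $s$ maximize $|a_s|$, and condition on all the variables except $\xi_s$. The linear form then equals $a_s\epsilon(\xi_s-c)$ for some $c\in\mathbb C$. Now use
$$
\int_0^1|t-c|^{-1/2}dt\le2\sqrt2<3.
$$

(2) By homogeneity, and by replacing $\beta$ with $-\beta$ if necessary, it suffices to bound $\mathbb E|e^{\beta J}+be^{-\beta J}|^{-1/2}$ uniformly in $b\in\mathbb C$.

Divide $\mathbb R$ into closed intervals $I$ of length $1/(2|\beta|)$. Let $t_I$ minimize $|e^{2\beta t}+b|$ over $I$. Since $|e^v-1|\ge|v|/4$ for $|v|\le1$, we have for $t\in I$
$$
|e^{2\beta t}+b|\ge\tfrac12\bigl|e^{2\beta t}-e^{2\beta t_I}\bigr|\ge\tfrac14|\beta|\,|t-t_I|\,|e^{2\beta t}|.
$$
Hence
$$
|e^{\beta t}+be^{-\beta t}|^{-1/2}\le2|\beta|^{-1/2}\,|t-t_I|^{-1/2}\,e^{|\beta t|/2}.
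$$
Integrating against the Gaussian density and summing over $I$ gives a finite bound that does not depend on $b$. ∎

*Proof of Lemma 4.1.* The regularized determinant $\mathcal D(z,\lambda)=\det_2(1-\lambda^{-1}T(z))$ is holomorphic on $\mathscr O\times(\mathbb C\setminus\{0\})$. Its zero set $X$ consists of the pairs $(z,\lambda)$ such that $\lambda$ is an eigenvalue of $T(z)$ [18, Chapter 9].

Given $z_0$, choose $r>0$ such that $T(z_0)$ has no eigenvalue of modulus $r$. Such $r$ may be taken arbitrarily small. For $z$ near $z_0$, the eigenvalues of modulus greater than $r$ are the roots of a monic polynomial with holomorphic coefficients. Outside a proper analytic subset, these roots are locally holomorphic functions of $z$.

By the Lindelöf property, there are thus countably many balls $B_j$ and non-vanishing holomorphic functions $\lambda_j$ on them with the following properties. Their graphs lie in $X$, and they cover $X$ over the complement of a null set.

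On a non-empty intersection $B_i\cap B_j$, either $\lambda_i/\lambda_j$ is constant or the set where it has modulus one is null. Let $\Omega$ consist of the constants of modulus one that occur in this way. This proves part 1.

For part 2, suppose that $\lambda_i=\omega\lambda_j$ on $B_i\cap B_j$. Let $Y$ be an irreducible component of $X$ that contains the graph of $\lambda_j$ over this set. The function $\mathcal D(z,\omega\lambda)$ vanishes on a non-empty open subset of $Y$, and hence on all of $Y$. So $T(z)$ has two non-zero eigenvalues with ratio $\omega$ whenever
$$
\varphi(z):=\max\{\log|\lambda|:(z,\lambda)\in Y\}
$$
is finite. Here the maximum of the empty set is $-\infty$.

We claim that $\varphi$ is psh. Take $z_0$ and $r$ as above. Over a small ball about $z_0$, the set $Y\cap\{|\lambda|>r\}$ is either empty or a finite branched cover. In the first case $\varphi\le\log r$ on the ball. In the second case this set is the zero set of a monic polynomial in $\lambda$ with holomorphic coefficients. Then $\varphi$ is the logarithm of the largest modulus of its roots, which is psh.

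It follows that $\varphi$ is psh near every point where it is finite, and upper semicontinuous at every point where it equals $-\infty$. This proves the claim.

Since $\mathscr O$ is connected and $\varphi\not\equiv-\infty$, the set $\{\varphi=-\infty\}$ is pluripolar. It therefore contains no non-empty open subset of $\mathbb R^k$. ∎
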